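\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tw}{Tw}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
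\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A direct construction of zeta elements]
{A direct construction of zeta elements for Tate motives over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atsuta constructed zeta elements which interpolate the values at positive integers of abelian
$L$-functions of a totally real field, assuming that $p$ is unramified.
We give a short proof of this theorem from the equivariant Iwasawa main conjecture and the
classical theory of Coleman power series.
It uses neither the local equivariant Tamagawa number conjecture nor the global one at $s=0$.
Trivial zeros are treated by a congruence coming from one auxiliary prime.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%

Special values of $L$-functions are expected to come from bases of determinants of Galois
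cohomology. Such bases are called zeta elements. Their existence is the content of the
equivariant Tamagawa number conjecture (ETNC) of Burns--Flach \cite{BF01}, and the
conjectures of Kato \cite{Kato} and Fukaya--Kato \cite{FK} ask in addition that they vary in
$p$-adic families.

Atsuta \cite{At} proved both predictions for the critical values at positive integers of abelian
$L$-functions over a totally real field, under an unramified condition at $p$.
That proof multiplies two bases. One comes from the minus part of the ETNC at $s=0$
\cite{DKS}. The other comes from the local ETNC for Tate motives, which is the subject of a
separate paper by Atsuta--Dainobu--Kataoka \cite{ADK}.
Both bases have to be evaluated at every character, including those at which the relevant
complexes acquire extra cohomology, and the resulting trivializations have to be compared.

In this paper, we construct the product directly. We specialize only the global cohomology
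complex, whose cohomology does not jump at any of the points to be interpolated.

The plan of pulling back the $p$-adic $L$-function by the top exterior power of the Coleman map
is due to Burns--Sano \cite{BS}. It goes back to the case of the base field $\Q$
(see \cite{BF06,FK}), and it also underlies \cite{ADK,At}.
We borrow three further ideas. Determinants are compared at primes of height one, as in
Burns--Greither \cite{BG}. Gauss sums are regarded as units of a group ring, as in Deligne
\cite{De}, and are compared with resolvents, as in Fr\"ohlich \cite{Fr}.
Finally, the principle that an Euler factor can be cancelled after passing to large auxiliary
extensions comes from Bullach--Burns--Daoud--Seo \cite{BBDS} and Dasgupta--Kakde--Silliman
\cite{DKS}. We use no result of these last two papers.

\subsection{Main result}\label{ss:main}

Let $p$ be an odd prime, and identify $\C$ with $\C_p$ by a fixed isomorphism.
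Let $k$ be a totally real field of degree $r$, and $K$ a CM-field which is finite and abelian over
$k$. Fix a finite set $S$ of places of $k$ containing the archimedean places, the $p$-adic
primes and the primes ramified in $K$. Put
\[
K_n:=K(\mu_{p^n}),\quad K_\infty:=\bigcup_n K_n,\quad \GG:=\Gal(K_\infty/k),\quad
\Lambda:=\Z_p[[\GG]],\quad \varepsilon_j:=\frac{1+(-1)^jc}{2},
\]
where $c$ is the complex conjugation.
Let $\Omega(K_\infty/k)$ be the set of CM-fields $L\subset K_\infty$ which are finite over $k$.
For such $L$ and $j\geq 1$, put $\GG_L:=\Gal(L/k)$,
$X_L(-j):=\bigoplus_{\iota:L\hookrightarrow\C}\Z_p(-j)$ and
\[
\Xi_{L/k,S}(j):=\Det^{-1}_{\Z_p[\GG_L]}\RG(G_{L,S},\Z_p(1-j))\otimes
\Det^{-1}_{\Z_p[\GG_L]}(\varepsilon_jX_L(-j)).
\]
Here $G_{L,S}$ is the Galois group of the maximal extension of $L$ unramified outside $S$.
Let $\Xi_{K_\infty/k,S}(j)$ be the projective limit over $L$.
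The period isomorphism
$\vartheta^j_{L/k,S}:\C_p\otimes\varepsilon_j\Xi_{L/k,S}(j)\to\varepsilon_j\C_p[\GG_L]$
and the twist maps $\Tw^\Xi_{1-j,1-j'}$ are recalled in \S\ref{ss:period}.
We write $\Theta_{L/k,S}(s):=\sum_\psi L_S(\psi,s)e_\psi$, where $e_\psi$ is the idempotent of
the character $\psi$ of $\GG_L$, and $\#$ for the involution $\sigma\mapsto\sigma^{-1}$.

\begin{thm}[{\cite[Theorem 1.1]{At}}]\label{thm:main}
Suppose that $p$ is unramified in $K/\Q$. Then there are unique $\varepsilon_j\Lambda$-bases
$Z^j$ of $\varepsilon_j\Xi_{K_\infty/k,S}(j)$, for $j\geq1$, with the following properties.
\begin{itemize}
\item[(1)] For every $L\in\Omega(K_\infty/k)$, the image $Z_L^j$ of $Z^j$ in
$\varepsilon_j\Xi_{L/k,S}(j)$ satisfies
\[
\vartheta^j_{L/k,S}(Z^j_L)=(-1)^{r(j-1)}\varepsilon_j\Theta_{L/k,S}(j)^\#.
\]
\item[(2)] $\Tw^\Xi_{1-j,1-j'}(Z^j)=Z^{j'}$ for all $j,j'\geq1$.
\end{itemize}
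\end{thm}

Besides class field theory, standard Galois cohomology and the functional equation, we quote
three theorems: Coleman's theory with its explicit reciprocity law (Theorem \ref{thm:coleman}),
the theorem of Deligne--Ribet (Theorem \ref{thm:DR}), and the abelian equivariant main conjecture
(Theorem \ref{thm:IMC}).

The proof runs as follows. By the main conjecture, the Coleman map identifies the determinant of
the global complex with an explicit principal fractional ideal (\S\ref{s:iwasawa}).
We define the zeta element by choosing a generator of this ideal.
The reciprocity law and the functional equation then give the formula in (1) with both sides
multiplied by the same local factor at $p$ (\S\ref{s:FE}).
This factor vanishes only for $j=1$ and finitely many characters.
After twisting such a character by the characters of a suitable cyclic group of order $p^m$, it
vanishes for only boundedly many twists. So the formula holds modulo $p^{m-O(1)}$ for every
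$m$ (\S\ref{s:trivial}).

\begin{rem}
The main conjecture cannot be avoided, since Theorem \ref{thm:main} implies it
(Remark \ref{rem:converse}). It is also a step in \cite[\S4.4]{At}, where it is deduced from the
finer theorem of \cite{DKS}. We do not need the theorems of Borel, Soul\'e and Rost--Voevodsky
on higher $K$-groups, which are used in \cite[\S3.3]{At}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary}
%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation}\label{ss:notation}

From now on $p$ is unramified in $K/\Q$. Then $\GG=G\times\Gamma$ with $G\simeq\Gal(K/k)$, and the
cyclotomic character $\kappa$ is trivial on $G$ and identifies $\Gamma=\Gal(K_\infty/K)$ with
$\Z_p^\times$. We write $[a]\in\Gamma$ for the element corresponding to $a\in\Z_p^\times$.
Fix a basis $\xi=(\zeta_n)_n$ of $\varprojlim_n\mu_{p^n}(K_\infty)$.
We extend the $r$ embeddings of $k$ to embeddings $\iota_1,\dots,\iota_r$ of $K_\infty$ into $\C$
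such that
\begin{equation}\label{eq:iota}
\iota_i(\zeta_n)=\exp(\tpi/p^n)\qquad\text{for all $i$ and $n$},
\end{equation}
and we write $\zeta_n$ for this complex number too.

Let $S_p$ be the set of $p$-adic primes of $k$, and $S^p$ the set of the other finite primes in
$S$. For a finite prime $v$, let $q_v$ be the order of the residue field and $d_v$ the exponent
of the different. Write $q_v=p^{f_v}$ if $v\mid p$, and let $d_k$ be the discriminant of $k$.
Let $\rec_v:k_v^\times\to\GG$ be the reciprocity map, taking uniformizers to arithmetic Frobenius
elements. Fix uniformizers $\varpi_v$, with $\varpi_v=p$ if $v\mid p$, and put
$\sigma_v:=\rec_v(\varpi_v)$. If $v\nmid p$, then $\kappa(\sigma_v)=q_v$.
If $v\mid p$, then $\sigma_v\in G$, because $p$ is a norm from every $k_v(\mu_{p^n})$.

A character $\psi$ of $\GG$ of finite order is always written as $\psi=\chi\eta$, where $\chi$
is a character of $G$ and $\eta$ is a character of $\Gamma=\Z_p^\times$ of conductor $p^n$.
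We put $\bar\psi:=\psi^{-1}$. We put $\psi(v):=\psi(\sigma_v)$ if $\psi$ is unramified at $v$,
and $\psi(v):=0$ otherwise.

Put $\Lambda^+:=\varepsilon_0\Lambda$, and let $Q$ be its total ring of fractions.
We call $(\psi,j)$ a \emph{critical pair} if $j\geq1$ and $\psi(c)=(-1)^j$.
Such a pair gives a homomorphism
\[
\psi_j:=\psi\kappa^j:\Lambda^+\to\C_p ,
\]
whose kernel $\fP_{\psi,j}$ is a prime of height one not containing $p$.
We extend $\psi_j$ to the localization at this prime.
By the Weierstrass preparation theorem, the primes $\fP_{\psi,j}$ with $j\geq2$ are Zariski dense.

\subsection{Determinant module}\label{ss:det}

We use the determinant functor of \cite{KM}.
The ring $\Lambda^+$ is reduced and Cohen--Macaulay. Hence two invertible fractional ideals are
equal if they agree at every prime $\fP$ of height one.
If $p\notin\fP$, then $\Lambda^+_\fP$ is a discrete valuation ring.
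If $p\in\fP$, then every $\Lambda^+$-module which is finitely generated over $\Z_p$ vanishes
at $\fP$.

Let $R$ be a commutative ring and $D=[R^{b+r}\xrightarrow{\partial}R^b]$ a complex in degrees one
and two. Suppose that $\partial$ becomes surjective over an $R$-algebra $E$ which is a field.
Then $E\otimes\Det_R^{-1}D=\bw^rH^1(E\otimes D)$, and the standard basis $z_0$ of
$\Det_R^{-1}D$ satisfies
\begin{equation}\label{eq:minor}
(\bw^rf)(z_0)=\pm\det(f,\partial)\qquad\text{for every linear map } f:E^{b+r}\to E^r,
\end{equation}
with a sign depending only on $b$ and $r$.
If $R$ is a discrete valuation ring with fraction field $E$, the theory of elementary divisors gives
\begin{equation}\label{eq:dvr}
\Det_R^{-1}D=\Fitt_R(H^2(D))\cdot\bw^r_RH^1(D).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%
\section{Galois cohomology complex}
%%%%%%%%%%%%%%%%%%%%%

\subsection{The period map and the twists}\label{ss:period}

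We write out the definitions of \cite[\S3.3 and Appendix A]{At}.
The basis $(\exp(\tpi/p^n))_n$ of $\Z_p(1)$ gives a $\Z_p$-basis $\{e_\iota^{-j}\}_\iota$ of
$X_L(-j)$, with $\sigma e_\iota^{-j}=e^{-j}_{\iota\circ\sigma^{-1}}$.
The elements $e_{\iota_1}^{-j},\dots,e_{\iota_r}^{-j}$ form a $\Z_p[\GG_L]$-basis, compatibly
in $L$. Let
\[
\exp^*:H^1(G_{L,S},\Q_p(1-j))\to\Q_p\otimes L
\]
be localization at $p$ followed by the dual exponential map, where $\Q_p\otimes L$ is identified
with its dual by the trace form. Define
\begin{align*}
\lambda_L^j:\C_p\otimes\varepsilon_jH^1(G_{L,S},\Q_p(1-j))&\to\C_p\otimes\varepsilon_jX_L(-j),\\
h&\mapsto(\tpi)^j\sum_\iota\iota(\exp^*h)\,e_\iota^{-j}.
\end{align*}
Thus $\lambda^j_L$ is $\exp^*$ followed by the inverse transpose of the comparison map
$x\mapsto(\tpi)^{-j}\sum_\iota\iota(x)e^j_\iota$.
We shall see in Lemma \ref{lem:j=1} and Proposition \ref{prop:generic} that
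\begin{equation}\label{eq:A}
\varepsilon_j\RG(G_{L,S},\Q_p(1-j))\text{ is concentrated in degree one, and $\lambda_L^j$ is
bijective.}
\end{equation}
The map $\vartheta^j_{L/k,S}$ is $\bw^r\lambda_L^j$ followed by evaluation.

The module $\Xi_{K_\infty/k,S}(j)$ is the product of the inverse determinants of the Iwasawa
complex $\RG_{\rm Iw}(G_{K_\infty,S},\Z_p(1-j))$ and of $\varprojlim_L\varepsilon_jX_L(-j)$.
The map $\Tw^\Xi_{1-j,1-j'}$ is induced by the cup product with $\xi^{\otimes(j-j')}$ on the
former, and by tensoring the $\iota$-component with $\iota(\xi)^{\otimes(j-j')}$ on the latter.
By \eqref{eq:iota}, the second operation takes $\varepsilon_je^{-j}_{\iota_i}$ to
$\varepsilon_{j'}e^{-j'}_{\iota_i}$.

\subsection{Global cohomology complex}\label{ss:global}

Put
\[
C:=\varepsilon_0\RG_{\rm Iw}(G_{K_\infty,S},\Z_p(1)).
\]
This is the cohomology of $G_{k,S}$ with coefficients in a free $\Lambda^+$-module of rank one on
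which complex conjugations act as $-1$. It is perfect and commutes with base change
\cite[\S1.6]{FK}. The residual representations have no invariants, and $G_{k,S}$ has
$p$-cohomological dimension at most two. So, by the Euler characteristic formula,
\begin{equation}\label{eq:twoterm}
C\simeq[(\Lambda^+)^{b+r}\to(\Lambda^+)^b]\qquad\text{in degrees one and two.}
\end{equation}

Let $(\psi,j)$ be a critical pair such that $\psi$ factors through $\GG_L$.
The cup product with $\xi^{\otimes-j}$ identifies
$C(\psi,j):=\C_p\otimes^{\mathbb L}_{\Lambda^+,\psi_j}C$ with the $\psi$-component of
$\RG(G_{L,S},\Q_p(1-j))$. In the basis $\{e^{-j}_{\iota_i}\}_i$, the $\psi$-component of
$\lambda_L^j$ is
\begin{equation}\label{eq:lambda}
\lambda_{\psi,j}:H^1(C(\psi,j))\to\C_p^r,\qquad
1\otimes h\mapsto(\tpi)^j\Big(\sum_{\sigma\in\GG_L}\bar\psi(\sigma)\,\iota_i(\sigma\exp^*h)\Big)_i.
\end{equation}
It does not depend on $L$, since $\exp^*$ takes corestriction to trace.
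Once the $\psi$-component of \eqref{eq:A} is known, we define $z(\psi,j)\in\C_p$, for
$z\in\Det^{-1}_{\Lambda^+}C$, as the image of $z$ under
\[
\Det^{-1}_{\Lambda^+}C\to\bw^rH^1(C(\psi,j))\xrightarrow{\wedge^r\lambda_{\psi,j}}\C_p.
\]

\begin{lem}\label{lem:reduction}
Theorem \ref{thm:main} holds if there is a basis $z$ of $\Det^{-1}_{\Lambda^+}C$ such that, for all
critical pairs,
\begin{equation}\label{eq:goal}
z(\psi,j)=(-1)^{r(j-1)}L_S(\bar\psi,j).
\end{equation}
\end{lem}

\begin{proof}
Let $Z^j$ be the tensor product of the twist of $z$ by $\xi^{\otimes-j}$ and the dual basis of
$\wedge_i\varepsilon_je^{-j}_{\iota_i}$. Then (2) holds by the description of the twist maps,
and \eqref{eq:goal} is the $\psi$-component of (1).
Uniqueness follows from the injectivity of the maps $\vartheta^j_{L/k,S}$.
\end{proof}

Put $\OO:=\Z_p\otimes\OO_K$. Since $p$ is unramified, $\OO$ has a $\Z_p[G]$-basis
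$\alpha_1,\dots,\alpha_r$, which we fix. For the same reason, the map
\[
\rho:W\otimes_{\Z_p}\OO\to W[G]^r,\qquad
\alpha\mapsto\Big(\sum_{\sigma\in G}\iota_i(\sigma\alpha)\sigma^{-1}\Big)_i
\]
is a $W[G]$-isomorphism. Here $W\subset\C_p$ is the ring of integers of a sufficiently large finite
unramified extension of $\Q_p$. We put
\[
\delta:=\det(\rho(\alpha_1),\dots,\rho(\alpha_r))\in W[G]^\times.
\]

\begin{lem}\label{lem:j=1}
\begin{itemize}
\item[(1)] The assertion \eqref{eq:A} holds for $j=1$.
\item[(2)] For $z\in\Det^{-1}_{\Lambda^+}C$, there is $x\in W[G]$ such that
$z(\chi,1)=(\tpi/p)^r\chi(x)$ for all odd characters $\chi$ of $G$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Clearly $\varepsilon_1H^0=0$. As $\varepsilon_1(\Q\otimes\OO_L^\times)=0$, class field theory
identifies $\varepsilon_1H^1(G_{L,S},\Q_p)$ with
$\varepsilon_1\Hom_{\rm cont}((\Z_p\otimes\OO_L)^\times,\Q_p)$.
On this space $\exp^*$ is the transpose of the $p$-adic exponential, so it is an isomorphism onto
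$\varepsilon_1(\Q_p\otimes L)$. Hence $\lambda_L^1$ is bijective and $\varepsilon_1H^1$ has rank
$r$. By \eqref{eq:twoterm}, $\varepsilon_1H^2=0$.

(2) Put $R:=\varepsilon_1\Z_p[G]$. By \eqref{eq:twoterm}, $\varepsilon_1\RG(G_{K,S},\Z_p)$ has the
form $[R^{b+r}\xrightarrow{\partial}R^b]$.
The exponential converges on $p\OO$, and $\OO$ is self-dual for the trace form.
So $p\exp^*$ is a map $f:\ker\partial\to\varepsilon_1\OO=R^r$.
It extends $R$-linearly to $R^{b+r}$, because $\ker\partial$ is a direct summand over $\Z_p$ and
$\Hom_R(-,R)\simeq\Hom_{\Z_p}(-,\Z_p)$.
We have $\lambda_{\chi,1}=(\tpi/p)\,\chi\circ\rho\circ f$.
If $z$ maps to $a z_0$ with $a\in R$, then $x:=\pm a\,\delta\det(f,\partial)$ works by
\eqref{eq:minor}.
\end{proof}

\subsection{Local cohomology complex and the Coleman map}

For a finite prime $v\in S$, let $C_v$ be the $\varepsilon_0$-part of the semi-local Iwasawa
complex of $\Z_p(1)$ at $v$. Let $Y_v$ be the free $\Z_p$-module on the finite set of primes of
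$K_\infty$ above $v$. Put $C_p:=\bigoplus_{v\mid p}C_v$ and $Y_p:=\bigoplus_{v\mid p}Y_v$.
Let $U$ be the norm limit of the principal units of $\Q_p\otimes K_n$.
By Kummer theory and local class field theory, the cohomology of these complexes is given by
\begin{equation}\label{eq:localcoh}
\begin{gathered}
H^2(C_v)=\varepsilon_0Y_v,\qquad H^1(C_v)=\varepsilon_0(Y_v(1))\ \text{ if }v\nmid p,\\
0\to\varepsilon_0U\to H^1(C_p)\to\varepsilon_0Y_p\to0.
\end{gathered}
\end{equation}

Let $\varphi$ be the Frobenius automorphism of $\OO$, extended linearly to $\C_p\otimes\OO$.
We regard $\Q_p\otimes K_n=\Q_p(\zeta_n)\otimes\OO$ as a subring of $\C_p\otimes\OO$.
On power series, $\varphi$ acts through the coefficients only.

\begin{thm}\label{thm:coleman}
\begin{itemize}
\item[(1)] {\rm(Coleman \cite{Co79,Co83}; see \cite[(4.7)]{BK}.)}
For $u=(u_n)_n\in U$, there is a unique $P_u\in\OO[[T-1]]^\times$ with
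$P_u(\zeta_n)=\varphi^n(u_n)$ for $n\geq1$. There is a unique measure $\Col(u)\in\OO[[\Gamma]]$ with
\[
\int_{\Z_p^\times}T^x\,d\Col(u)=\log P_u(T)-\frac1p\log(\varphi P_u)(T^p).
\]
This gives an exact sequence of $\Lambda$-modules
\[
0\to Y_p(1)\to U\xrightarrow{\Col}\OO[[\Gamma]]\to Y_p(1)\to0.
\]
\item[(2)] {\rm(Kato \cite[Chapter II, \S2]{Kato}, Perrin-Riou \cite{PR}; see
\cite[Th\'eor\`eme IV.2.1 and \S V.3]{CC}.)}
Let $j\geq1$ and $F:=(T\frac{d}{dT})^j\log P_u$.
For $n\geq0$, let $y_n\in\Q_p\otimes K_n$ be the dual exponential of the image of
$u\otimes\xi^{\otimes-j}$ in $H^1(\Q_p\otimes K_n,\Q_p(1-j))$. Then
\[
F(\zeta_n)=(j-1)!\,p^{nj}\varphi^n(y_n)\qquad(n\geq1).
\]
\end{itemize}
\end{thm}

The conventions for $\exp^*$ in the literature differ by an overall sign.
Changing it multiplies every $\vartheta^j_{L/k,S}$ by $(-1)^r$, which does not affect Theorem
\ref{thm:main}. We take the sign for which (2) holds as written.

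By \eqref{eq:localcoh}, $\Col$ extends to $Q\otimes H^1(C_p)$.
The $\alpha_i$ form a $\Lambda$-basis of $\OO[[\Gamma]]$, and taking determinants in this basis
gives an isomorphism
\[
\Col^{(r)}:\bw^r_Q(Q\otimes H^1(C_p))\to Q.
\]
We use the same symbol for its composite with localization from $H^1(C)$.
If $\fP=\fP_{\psi,j}$, then $(Y_p)_\fP=0$, since $\psi_j$ is non-trivial on $\Gamma$.
Hence $\Col^{(r)}$ maps $\bw^rH^1(C)_\fP$ into $\Lambda^+_\fP$.

The module $W\otimes\OO$ is a sum of free $W[G]$-modules of rank one, indexed by the embeddings
of $k$. The map $\varphi$ permutes the $f_v$ summands belonging to $v$ cyclically, and
$\varphi^{f_v}$ acts on them as $\sigma_v$. Therefore, over $\Z_p[G]$,
\begin{equation}\label{eq:detphi}
\det(1-t\varphi)=\prod_{v\mid p}(1-t^{f_v}\sigma_v),\qquad
\det\varphi=\prod_{v\mid p}(-1)^{f_v-1}\sigma_v.
\end{equation}
Put $A_j:=\big((j-1)!/(\tpi)^j\big)^r$ and
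$\tau(\eta):=\sum_{a\in(\Z/p^n)^\times}\eta(a)\zeta_n^a$. Define
\[
\gamma(\psi,j):=
\begin{cases}
\big(p^{n(j-1)}\tau(\eta)\big)^r\,\chi(\det\varphi)^n&\text{if }n\geq1,\\[4pt]
\displaystyle\prod_{v\mid p}\frac{1-\chi(v)q_v^{j-1}}{1-\bar\chi(v)q_v^{-j}}&\text{if }n=0.
\end{cases}
\]

\begin{prop}\label{prop:coleman}
For a critical pair $(\psi,j)$ and $h\in\bw^rH^1(C)_{\fP_{\psi,j}}$, we have
\[
\chi(\delta)\,\psi_j(\Col^{(r)}h)=\eta(-1)^rA_j\,\gamma(\psi,j)\cdot(\bw^r\lambda_{\psi,j})(h).
\]
\end{prop}

\begin{proof}
By linearity, we may assume that $h$ is a wedge product of classes in $H^1(C)$ whose localizations
at $p$ lie in $U$. Consider one such class, with localization $u$. With the notation of Theorem
\ref{thm:coleman}, put $y:=\sum_{a\in(\Z/p^n)^\times}\bar\eta(a)\,[a]y_n\in\C_p\otimes\OO$.
By \eqref{eq:lambda} and \eqref{eq:iota}, $\lambda_{\psi,j}$ takes our class to
$(\tpi)^j\chi(\rho(y))$. Differentiating the definition of $\Col(u)$ gives
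\begin{equation}\label{eq:moment}
\int x^jT^x\,d\Col(u)=F(T)-p^{j-1}(\varphi F)(T^p).
\end{equation}

Suppose $n\geq1$. Put $T=\zeta_n^a$, multiply by $\bar\eta(a)$ and sum over $a$.
The last term disappears because $\eta$ is primitive, and we obtain
$\tau(\bar\eta)\int\eta(x)x^j\,d\Col(u)=(j-1)!\,p^{nj}\varphi^n(y)$.
Recall that $\tau(\eta)\tau(\bar\eta)=\eta(-1)p^n$.

Suppose $n=0$. The sum of \eqref{eq:moment} over $T\in\mu_p$ is zero, because the measure is
supported on $\Z_p^\times$. As $y=y_0$ is the trace of $y_1$, this says
$(1-p^{-j}\varphi^{-1})F(1)=(j-1)!\,y$.
Moreover $\int x^j\,d\Col(u)=(1-p^{j-1}\varphi)F(1)$.

In both cases we get
\[
\int\eta(x)x^j\,d\Col(u)=\eta(-1)(j-1)!\,\Phi(y),\qquad
\Phi:=\begin{cases}
p^{n(j-1)}\tau(\eta)\varphi^n&(n\geq1),\\
(1-p^{j-1}\varphi)(1-p^{-j}\varphi^{-1})^{-1}&(n=0).
\end{cases}
\]
Now apply $\chi\circ\rho$ to these identities for the $r$ classes and take the determinant.
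The claim follows, since $\chi(\det\Phi)=\gamma(\psi,j)$ by \eqref{eq:detphi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Iwasawa theory over a totally real field}\label{s:iwasawa}
%%%%%%%%%%%%%%%%%%%%%

\subsection{The $L$-functions}

We write $L(\psi,s)=\prod_v(1-\psi(v)q_v^{-s})^{-1}$, and $L_\Sigma(\psi,s)$ when the factors at a
set $\Sigma$ are removed. For a prime $v$ above a prime number $l$, put
$\mathbf e_v(x):=\exp(\tpi\,\{\Tr_{k_v/\Q_l}x\})$, where $\{\cdot\}$ is the $l$-adic fractional
part. If $n_v$ is the exponent of the conductor of $\psi$ at $v$, put
\[
\tau_v(\psi):=\sum_x\bar\psi(\rec_vx)\,\mathbf e_v(x),\qquad
w_v(\psi,j):=q_v^{(j-1)n_v+jd_v}\,\tau_v(\psi).
\]
Here $x$ runs over the elements of $k_v^\times$ of valuation $-n_v-d_v$, modulo the units congruent
to $1$ modulo $\varpi_v^{n_v}$. In particular $w_v(\psi,j)=(\psi(v)q_v^j)^{d_v}$ if $n_v=0$.
The Gauss sum $\tau_v(\psi)$ is an algebraic integer dividing $q_v^{n_v}$.
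For a critical pair, Hecke's functional equation (see \cite[\S3]{Tate}) reads
\begin{equation}\label{eq:FE}
L(\psi,1-j)=\frac{2^rA_j}{\sqrt{d_k}}\prod_{v\nmid\infty}w_v(\psi,j)\cdot L(\bar\psi,j).
\end{equation}

\begin{lem}\label{lem:FE}
For every critical pair,
\[
L_{S_p}(\psi,1-j)=\frac{2^rA_j}{\sqrt{d_k}}\,\gamma(\psi,j)
\prod_{v\nmid p\infty}w_v(\psi,j)\cdot L_{S_p}(\bar\psi,j).
\]
\end{lem}

\begin{proof}
If $n=0$, this is \eqref{eq:FE} with the Euler factors at $p$ removed.
Let $n\geq1$ and $v\mid p$, so that $n_v=n$ and $\tau_v(\psi)=\chi(\sigma_v)^n\tau_v(\eta)$.
Local constants are inductive in degree zero \cite[\S3.4]{Tate}.
The virtual character $\eta-1$ of $k_v$ induces to $\sum_\beta(\eta\beta-\beta)$ over $\Q_p$,
where $\beta$ runs over the unramified characters with $\beta^{f_v}=1$.
This gives the Davenport--Hasse relation (which is also used in \cite{ADK})
\[
\tau_v(\eta)=\prod_\beta\beta(p)^n\tau(\eta)=(-1)^{n(f_v-1)}\tau(\eta)^{f_v}.
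\]
Hence $\prod_{v\mid p}w_v(\psi,j)=\gamma(\psi,j)$ by \eqref{eq:detphi}, and \eqref{eq:FE} gives
the claim.
\end{proof}

\begin{thm}[Deligne--Ribet \cite{DR}]\label{thm:DR}
Let $M/k$ be an abelian extension, and $\Sigma$ a finite set of places containing the archimedean
and the ramified places.
\begin{itemize}
\item[(1)] If $M/k$ is finite and $\mu_p\not\subset M$, then
$\Theta_{M/k,\Sigma}(0)\in\Z_p[\Gal(M/k)]$.
\item[(2)] Suppose that $M$ is totally real and finite over the cyclotomic $\Z_p$-extension of $k$.
Then there is a unique pseudo-measure on $\Gal(M/k)$ whose value at each character of the form
$\psi\kappa^j$, with $\psi$ of finite order and $j\geq1$, is $L_\Sigma(\psi,1-j)$.
\end{itemize}
\end{thm}

A pseudo-measure has no pole outside the trivial character.
We write $\cL_S\in Q$ for the pseudo-measure attached to $S$ and the maximal totally real subfield
$K_\infty^+$ of $K_\infty$.

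\subsection{The main conjecture}

Put
\[
\Delta:=\Cone\Big(C\to C_p\oplus\bigoplus_{v\in S^p}C_v\Big)[-1].
\]
By Poitou--Tate duality, $\Delta[3]$ is the Pontryagin dual of
$\RG(G_{K_\infty^+,S},\Q_p/\Z_p)$. So $H^2(\Delta)$ is the $S$-ramified Iwasawa module of
$K_\infty^+$, and $H^3(\Delta)=\Z_p$. The following is the equivariant main conjecture for
$K_\infty^+/k$. Johnston and Nickel deduce it from \cite{Wi} and \cite{DK}, with no hypothesis on
$\mu$-invariants.

\begin{thm}[{\cite[Theorem 1.1]{JN}}]\label{thm:IMC}
The complex $Q\otimes\Delta$ is acyclic, and the image of $\Det^{-1}_{\Lambda^+}\Delta$ in $Q$ is
$\cL_S\Lambda^+$.
\end{thm}

For $v\in S^p$, let $e_{I_v}\in\Q_p[G]$ be the idempotent of the inertia group $I_v$.
The $p$-part of $\#I_v$ divides $q_v-1$, so $(q_v-1)e_{I_v}\in\Lambda$.
Since $\sigma_v$ generates an open subgroup of $\GG$, the quotients of $\Lambda^+$ by $1-\sigma_v$
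and by $q_v-\sigma_v$ are finitely generated over $\Z_p$. So we can define elements of $Q^\times$ by
\[
E_v:=1-e_{I_v}+e_{I_v}\frac{1-\sigma_v}{q_v-\sigma_v},\qquad
\cL^\dagger:=\cL_S\prod_{v\in S^p}E_v.
\]

\begin{prop}\label{prop:ideal}
The complex $Q\otimes C$ is concentrated in degree one, and $\Col^{(r)}$ induces an isomorphism
$\Det^{-1}_{\Lambda^+}C\xrightarrow{\sim}\cL^\dagger\Lambda^+$.
\end{prop}

\begin{proof}
By \eqref{eq:localcoh} and Theorem \ref{thm:IMC}, we have $Q\otimes C\simeq Q\otimes C_p$, which
gives the first claim. By Theorem \ref{thm:IMC} and the multiplicativity of determinants, it
remains to prove
\begin{equation}\label{eq:localdet}
\Col^{(r)}(\Det^{-1}_{\Lambda^+}C_p)=\Lambda^+,\qquad
\Det^{-1}_{\Lambda^+}C_v=E_v\Lambda^+\quad(v\in S^p).
\end{equation}
We check this at a prime $\fP$ of height one.

Suppose $p\in\fP$. All the modules $Y_v$ and $Y_v(1)$ vanish at $\fP$.
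So $C_v$ becomes acyclic for $v\in S^p$, and $\Col$ identifies $(C_p)_\fP$ with
$\OO[[\Gamma]]_\fP[-1]$. Moreover $E_v$ is a unit at $\fP$, because both
\[
E_v=1-\frac{(q_v-1)e_{I_v}}{q_v-\sigma_v}\qquad\text{and}\qquad
E_v^{-1}=1+\frac{(q_v-1)e_{I_v}}{1-\sigma_v}
\]
lie in $\Lambda^+_\fP$.

Suppose $p\notin\fP$. Over the discrete valuation ring $\Lambda_\fP^+$, determinants can be
computed from the cohomology. For $C_p$, the two copies of $Y_p$ in \eqref{eq:localcoh} cancel, and
so do the two copies of $Y_p(1)$ in Theorem \ref{thm:coleman}~(1). Let $v\in S^p$.
If $e_{I_v}=0$ in $\Lambda^+_\fP$, then $(C_v)_\fP$ is acyclic and $E_v=1$.
Otherwise $e_{I_v}=1$, and then $H^2(C_v)_\fP=\Lambda^+_\fP/(1-\sigma_v)$ and
$H^1(C_v)_\fP=\Lambda^+_\fP/(q_v-\sigma_v)$. This proves \eqref{eq:localdet}.
\end{proof}

Let $S(\psi)$ be the set of primes in $S^p$ at which $\psi$ is unramified.

\begin{lem}\label{lem:value}
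For every critical pair, $\cL^\dagger$ has no pole at $\fP_{\psi,j}$, and
\[
\psi_j(\cL^\dagger)=L_{S_p}(\psi,1-j)\prod_{v\in S(\psi)}\frac{1-\psi(v)q_v^j}{q_v}.
\]
\end{lem}

\begin{proof}
We work in the localization at $\fP_{\psi,j}$. There $e_{I_v}=1$ for $v\in S(\psi)$, and
$e_{I_v}=0$ for the other $v\in S^p$.
Let $\cL_0$ be the pseudo-measure attached to $S\setminus S(\psi)$ and the maximal subextension of
$K_\infty^+/k$ unramified at $S(\psi)$. The interpolation property gives
$\cL_S=\cL_0\prod_{v\in S(\psi)}(1-\sigma_v/q_v)$ and $\psi_j(\cL_0)=L_{S_p}(\psi,1-j)$.
Hence $\cL^\dagger=\cL_0\prod_{v\in S(\psi)}(1-\sigma_v)/q_v$, and the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Functional equation and the zeta element}\label{s:FE}
%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition of the basis}

We first interpolate the local constants away from $p$.

\begin{lem}\label{lem:gauss}
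There is $g\in W[[\GG]]^\times$ such that $\nu:=\sqrt{d_k}\,(\delta g)^{-1}$ lies in
$\Lambda^\times$ and, for all $\psi$ of finite order and all $j\in\Z$,
\begin{equation}\label{eq:g}
\psi\kappa^j(g)=\prod_{v\nmid p\infty}w_v(\psi,j)\prod_{v\in S(\psi)}\big(-\psi(v)q_v^{j-1}\big).
\end{equation}
\end{lem}

\begin{proof}
For $v\notin S$, put $g_v:=\sigma_v^{d_v}$. Its value at $\psi\kappa^j$ is $w_v(\psi,j)$.
For $v\in S^p$, choose $a\geq1$ such that $\rec_v$ is trivial on $1+\varpi_v^a\OO_{k_v}$, and put
\[
g_v:=q_v^{-a}\sum_{m=1}^a\ \sum_{\ord_v(x)=-m-d_v}\rec_v(x)^{-1}\mathbf e_v(x)\in W[[\GG]],
\]
where $x$ is taken in $k_v^\times/(1+\varpi_v^a\OO_{k_v})$.
After applying $\psi\kappa^j$, the inner sum is a Gauss sum, which vanishes unless
$m=\max(n_v,1)$. If $n_v\geq1$, the value of $g_v$ is therefore $w_v(\psi,j)$.
If $n_v=0$, it is $-q_v^{-1}(\psi(v)q_v^j)^{1+d_v}=-\psi(v)q_v^{j-1}w_v(\psi,j)$.
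So $g:=\prod_{v\nmid p\infty}g_v$ satisfies \eqref{eq:g}.
It is a unit, because all these values are $p$-adic units.

It remains to show that $\nu$ is fixed by the Frobenius $\phi$ of $W$, acting on coefficients.
From $\phi(\mathbf e_v(x))=\mathbf e_v(px)$ we get $\phi(g_v)=\rec_v(p)g_v$ for $v\in S^p$, and the
same holds trivially for $v\notin S$.
Since $p$ is totally positive, global reciprocity gives $\phi(g)=g\prod_{v\mid p}\sigma_v^{-1}$.
Since $\phi\circ\iota_i=\iota_i\circ\varphi$ on $\OO$, we have $\phi(\delta)=\delta\det\varphi$.
Finally, $\phi$ multiplies $\sqrt{d_k}\in W^\times$ by its sign as a permutation of the embeddings
of $k$, which is $\prod_{v\mid p}(-1)^{f_v-1}$. So $\phi(\nu)=\nu$ by \eqref{eq:detphi}.
\end{proof}

\begin{defn}\label{def:z}
Let $z=z_{K,S}$ be the element of $\Det^{-1}_{\Lambda^+}C$ such that
\[
\Col^{(r)}(z)=\big(-\tfrac12[-1]\big)^r\,\nu\,\cL^\dagger .
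\]
It exists and is a basis by Proposition \ref{prop:ideal} and Lemma \ref{lem:gauss}.
\end{defn}

\subsection{Interpolation away from the trivial zeros}

We call a critical pair \emph{exceptional} if $\gamma(\psi,j)=0$.
This means that $j=1$, $\psi=\chi$, and $\chi(v)=1$ for some $v\mid p$.

\begin{prop}\label{prop:generic}
The assertion \eqref{eq:A} holds for all $j\geq1$, and $z$ satisfies \eqref{eq:goal} at every
critical pair which is not exceptional.
\end{prop}

\begin{proof}
Dividing the formula of Lemma \ref{lem:value} by \eqref{eq:g}, and then using Lemma \ref{lem:FE},
we get
\[
\frac{\psi_j(\cL^\dagger)}{\psi_j(g)}
=\frac{L_{S_p}(\psi,1-j)}{\prod_{v\nmid p\infty}w_v(\psi,j)}
\prod_{v\in S(\psi)}(1-\bar\psi(v)q_v^{-j})
=\frac{2^rA_j}{\sqrt{d_k}}\,\gamma(\psi,j)\,L_S(\bar\psi,j).
\]
Since $\psi_j([-1])=(-1)^j\eta(-1)$, it follows that
\begin{equation}\label{eq:colz}
\chi(\delta)\,\psi_j(\Col^{(r)}z)=\eta(-1)^rA_j\,\gamma(\psi,j)\cdot(-1)^{r(j-1)}L_S(\bar\psi,j).
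\end{equation}
Suppose that $(\psi,j)$ is not exceptional, and put $\fP:=\fP_{\psi,j}$.
The right hand side of \eqref{eq:colz} is non-zero, so $\Col^{(r)}z$ is a unit at $\fP$.
By \eqref{eq:dvr}, $z$ generates $\Fitt(H^2(C)_\fP)\cdot\bw^rH^1(C)_\fP$.
As $\Col^{(r)}$ maps $\bw^rH^1(C)_\fP$ into $\Lambda^+_\fP$, this forces $H^2(C)_\fP=0$.
Hence $C(\psi,j)$ is concentrated in degree one, where it has dimension $r$.
Comparing \eqref{eq:colz} with Proposition \ref{prop:coleman} for $h=z$, we obtain \eqref{eq:goal}.
In particular $\bw^r\lambda_{\psi,j}\neq0$. This proves \eqref{eq:A} for $j\geq2$, and the case
$j=1$ is Lemma \ref{lem:j=1}~(1).
\end{proof}

\begin{rem}\label{rem:converse}
Conversely, suppose that some basis $z$ satisfies \eqref{eq:goal} for $j\geq2$.
Then Proposition \ref{prop:coleman} gives \eqref{eq:colz}, and by density $\Col^{(r)}z$ is as in
Definition \ref{def:z}. The cohomology of $\Delta$ is torsion by a classical theorem of Iwasawa,
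so \eqref{eq:localdet} then yields Theorem \ref{thm:IMC}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%
\section{The case of a trivial zero}\label{s:trivial}
%%%%%%%%%%%%%%%%%%%%%

\subsection{Change of $K$ and $S$}

Let $(K',S')$ be a second pair satisfying our hypotheses, with $K\subset K'$ and $S\subset S'$.
We extend the embeddings $\iota_i$ to $K'_\infty$.

\begin{lem}\label{lem:norm}
For every odd character $\chi$ of $G$,
\[
z_{K',S'}(\chi,1)=z_{K,S}(\chi,1)\prod_{v\in S'\setminus S}(1-\bar\chi(v)q_v^{-1}).
\]
\end{lem}

\begin{proof}
Let $\widetilde C$ be the complex attached to $(K,S')$, and
$\tilde z\in\Det^{-1}_{\Lambda^+}\widetilde C$ the image of $z_{K',S'}$.
For every critical pair, the inflation $C(\psi,j)\to\widetilde C(\psi,j)$ commutes with
$\lambda_{\psi,j}$, so it is a quasi-isomorphism by \eqref{eq:A}.
By Nakayama's lemma, $C\to\widetilde C$ is a quasi-isomorphism at every $\fP_{\psi,j}$.
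Thus $\tilde z=t\,z_{K,S}$ for some $t\in Q$ with no pole at these primes, and
$z_{K',S'}(\psi,j)=\psi_j(t)\,z_{K,S}(\psi,j)$.
For $j\geq2$, Proposition \ref{prop:generic} gives
$\psi_j(t)=\prod_{v\in S'\setminus S}(1-\bar\psi(v)q_v^{-j})$.
By density, $t=\prod_{v\in S'\setminus S}(1-\sigma_v^{-1})$. Now evaluate at $(\chi,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:reduction} and Proposition \ref{prop:generic}, it remains to show that
\[
D:=\Big(\frac{p}{\tpi}\Big)^r\big(z_{K,S}(\chi,1)-L_S(\bar\chi,1)\big)
\]
is zero for each odd character $\chi$ of $G$. Fix $\chi$ and an integer $m\geq1$.

\medskip\noindent
\emph{Step 1: the auxiliary prime.}
The Galois closure $\widetilde K$ of $K$ over $\Q$ is a CM-field unramified at $p$.
Put $B:=[\widetilde K:\Q]$.
The Galois extension $\Q(\mu_{p^m},p^{1/p})$ of $\Q$ is unramified at all other primes, so it meets
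$\widetilde K$ in $\Q$. It is non-abelian, so it is larger than $\Q(\mu_{p^m})$.
By the Chebotarev density theorem, there is a prime number $\ell$, unramified in $\widetilde K$ and
not lying below $S$, such that
\begin{itemize}
\item[(a)] $\ell\equiv1\pmod{p^m}$, and $p$ is not a $p$-th power modulo $\ell$;
\item[(b)] the Frobenius of $\ell$ in $\widetilde K$ is the complex conjugation.
\end{itemize}
Let $S_\ell$ be the set of primes of $k$ above $\ell$.
By (b), it consists of $r$ primes $v$, each with $q_v=\ell$ and $\chi(v)=-1$.
Let $M\subset\Q(\mu_\ell)$ be the subfield of degree $p^m$, and put $H:=\Gal(M/\Q)$.
By (a), $H$ is generated by the Frobenius of $p$.
Put $K':=KM$ and $S':=S\cup S_\ell$. Then $(K',S')$ satisfies our hypotheses, and
$\Gal(K'/k)=G\times H$. For a character $\theta$ of $H$, put
\[
D(\theta):=\Big(\frac{p}{\tpi}\Big)^r
\big(z_{K',S'}(\chi\theta,1)-L_{S'}(\overline{\chi\theta},1)\big).
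\]
Lemma \ref{lem:norm} gives $D(1)=(1+\ell^{-1})^rD$, and $1+\ell^{-1}\equiv2\pmod p$ is a unit.

\medskip\noindent
\emph{Step 2: integrality.}
We call a function of $\theta$ \emph{integral} if it has the form $\theta\mapsto\theta(x)$ with
$x\in\OO_{\C_p}[H]$. Such functions form a ring. We claim that $D(\theta)$ is integral.
For its first term, this is Lemma \ref{lem:j=1}~(2) applied to $K'$.

For the second term, put $\psi:=\chi\theta$.
The function $p^r\prod_{v\in S_p\cup S^p}(1-\bar\psi(v)q_v^{-1})$ is integral, since
$\prod_{v\mid p}q_v=p^r$. So it suffices to treat the following function, which we have rewritten
by \eqref{eq:FE}:
\[
\frac{L_{S_\ell}(\bar\psi,1)}{(\tpi)^r}
=\frac{\sqrt{d_k}}{2^r}\cdot L_{S_\ell}(\psi,0)\cdot\prod_{v\nmid p\infty}w_v(\psi,1)^{-1}\cdot
\prod_{v\in S_\ell}\frac{1-\bar\psi(v)\ell^{-1}}{1-\psi(v)}.
\]
The first factor is a $p$-adic unit. We check that the other three are integral.
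\begin{itemize}
\item For the second, apply Theorem \ref{thm:DR}~(1) to the compositum of $M$ and the field cut out
by $\chi$, with the minimal set $\Sigma$. Every $\psi$ is ramified at the finite primes in
$\Sigma\setminus S_\ell$, so $L_\Sigma(\psi,0)=L_{S_\ell}(\psi,0)$.
\item By \eqref{eq:g} for $(K',S')$, the third equals
$\psi\kappa(g^{-1})\prod_{v\in S'(\psi)}(-\psi(v))$.
A prime in $S_\ell$ occurs in this product only if $\theta=1$, and then $-\psi(v)=1$.
So the product may be taken over the fixed set $S(\chi)$, and the factor is integral.
\item The fourth equals $1$ if $\theta\neq1$, and
$((1+\ell^{-1})/2)^r\equiv1\pmod{p^m}$ if $\theta=1$.
So it is given by an element of $1+\Z_p\sum_{h\in H}h$.
\end{itemize}

\medskip\noindent
\emph{Step 3: the congruence.}
Write $D(\theta)=\theta(x)$ with $x\in\OO_{\C_p}[H]$.
If $(\chi\theta,1)$ is exceptional, then $\chi(\sigma_v)\theta(p)^{f_v}=1$ for some $v\mid p$.
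The product of $f_v$ and the order of $\sigma_v$ in $G$ is a residue degree of $K/\Q$, so it
divides $B$. Since $p$ generates $H$, we get $\theta^B=1$.
Hence Proposition \ref{prop:generic} for $(K',S')$ shows that $\theta(x)=0$ whenever $\theta$ is
non-trivial on the subgroup $H^B$ of $B$-th powers.
This means that the coefficients of $x$ are constant on the cosets of $H^B$.
Their sum $D(1)$ is therefore divisible by $\#H^B$, and so
\[
D\in p^mB^{-1}\OO_{\C_p}.
\]
Neither $D$ nor $B$ depends on $m$. Hence $D=0$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
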